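\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\nb}{\overline{n}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Total variation asymptotics for diverging cycle weights]{Total variation asymptotics for random permutations with logarithmic and other diverging cycle weights}
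\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total variation distance between the first $b$ cycle counts of a weighted random permutation of $n$ elements and their independent Poisson limits. For the cycle weights $\log^k m$, Robles and Zeindler proved that it tends to $0$ for $b=o(n^c)$ with some $c<1$, and conjectured that this happens exactly for $b=o(n/\log^k n)$. We determine the distance asymptotically, uniformly in $1\le b\le n$. The conjecture is false: the threshold is $n/\log^{3k/2}n$, and at $x$ times this threshold the distance tends to $\erf(x/4)$. We also compute the distance to the closest product measure, and show that for this quantity the conjectured threshold is the right one. The general theorems hold for all weights comparable to a regularly varying function that tends to infinity. As an application we obtain the limit shape of the Young diagram and its Gaussian fluctuations for all $k>0$.
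\end{abstract}

\keywords{random permutations, cycle weights, total variation distance, Poisson approximation, local limit theorem, limit shape}
\subjclass{60C05, 60F05, 60F17, 05A16}
\maketitle

\section{Introduction}

Denote by $\Sn$ the group of permutations of $\{1,\dots,n\}$, and by $C_m=C_m(\sigma)$ the number of cycles of $\sigma\in\Sn$ that have length $m$. These \emph{cycle counts} are tied together by the relation
\begin{equation}\label{eq:sum}
\sum_{m\ge1} mC_m=n .
\end{equation}
We ask how much dependence this relation creates under the following measure.

\begin{definition}
For a sequence $\Theta=(\theta_m)_{m\ge1}$ of non-negative \emph{cycle weights}, put
\[
\Pb_\Theta[\sigma]:=\frac{1}{h_n\,n!}\prod_{m=1}^n\theta_m^{C_m},\qquad \sigma\in\Sn,
\]
where $h_n$ is chosen so that the total mass is $1$.
\end{definition}

The model comes from the study of the Bose gas; see \cite{BUV,EU} for its background and its different regimes. Let $Y_1,Y_2,\dots$ be independent Poisson variables with $\E Y_m=\theta_m/m$, and set
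\begin{equation}\label{eq:db}
d_b(n):=\dtv\big((C_1,\dots,C_b),(Y_1,\dots,Y_b)\big),\qquad
S_b:=\sum_{m\le b}m\,(Y_m-\E Y_m).
\end{equation}
For the Ewens measure $\theta_m\equiv\vartheta$ one has $d_b(n)\to0$ if and only if $b=o(n)$, see \cite{ABT}. Arratia, Stark and Tavar\'e \cite{AST} found the leading term $\frac{|\vartheta-1|}{2n}\E|S_b|$ for $\vartheta\neq1$ and $b=o(n/\log n)$. Manstavi\v{c}ius \cite{Ma} treated weakly logarithmic assemblies, and Tsukuda \cite{Ts} the Ewens measure with $\vartheta$ depending on $n$. For $\theta_m=m^\gamma$ with $\gamma>0$, Storm and Zeindler \cite{SZ} compared the cycle counts with exponentially tilted Poisson variables. They showed that this distance tends to $0$ if and only if $b=o(n^{1/(1+\gamma)})$. Both for the Ewens measure and in \cite{SZ}, the threshold is the length of a typical cycle.

Robles and Zeindler \cite{RZ} introduced the intermediate weights $\theta_m=\log^k m$, $k\in\N$, for which a typical cycle has length of order $n/\log^k n$. They proved that $d_b(n)\to0$ for $b=o(n^c)$ with $c<(3k+3)^{-1/(k+1)}$ \cite[Theorem~5.1]{RZ}. They conjectured that $d_b(n)\to0$ if and only if $b=o(n/\log^k n)$. We know of no later progress on this question.

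In this paper we compute $d_b(n)$ up to a factor $1+o(1)$, uniformly in $1\le b\le n$, see Theorem~\ref{thm:main}. For logarithmic weights and $b\to\infty$ the result is
\[
d_b(n)\sim\erf\left(\frac{b\,\log^{k/2}(b)\,\log^k(n)}{4n}\right),\qquad \erf(x):=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du .
\]
Hence $d_b(n)\to0$ if and only if $b=o(n/\log^{3k/2}n)$, and the conjecture fails for every $k$. The reason is that \eqref{eq:sum} lowers the mean of $C_m$ by a factor close to $e^{-m/N}$, where $N\sim n/\log^kn$. There are about $\log^kn$ cycles with length of order $b$, so this bias becomes visible once $b/N$ reaches $\log^{-k/2}n$.

The conjectured threshold is correct for the tilted Poisson variables with means $\frac{\theta_m}{m}e^{-m/N}$, and Theorem~\ref{thm:tilt} gives the asymptotics of this distance too. Theorem~\ref{thm:best} then determines the distance from $(C_1,\dots,C_b)$ to the set of \emph{all} product measures. In particular, no independent approximation works beyond $b=o(N)$. These theorems hold under the hypotheses of \cite{RZ}. They also hold for all weights comparable to a regularly varying function that tends to infinity, for example $\log\log m$, $\log^km$ with real $k>0$, or $m^\gamma$. Finally, Section~\ref{sec:shape} removes the restriction $k\ge3$ from the limit shape theorem of \cite{RZ} and gives the law of the longest cycle.

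The general strategy, a Taylor expansion of a likelihood ratio, is the one proposed by Arratia and Tavar\'e \cite[Sections~3 and~4]{AT}. The Gaussian profile in Theorem~\ref{thm:tilt} is the analogue of a result of Diaconis and Freedman \cite{DF} for identically distributed variables. The difficulty for slowly growing weights is that the total length of the long cycles need not satisfy a uniform local limit theorem. Theorem~\ref{thm:local} is our substitute. It smooths the distribution on the largest dyadic range of lengths that contains many cycles.

\section{Generating functions and asymptotic theorems}

Section~\ref{sec:ass} contains our assumptions and Section~\ref{sec:gf} the representation of $\Pb_\Theta$ by independent variables. The local expansion behind all our results is proved in Section~\ref{sec:local}.

We write $u\ll v$ for $u=O(v)$, and $u\asymp v$ if $u\ll v\ll u$. Implied constants, and the positive constants $c$, may depend on $\Theta$ and on fixed parameters. An interval of indices stands for the set of positive integers in it. Throughout, $G$ is a standard normal variable and $\phi$ is its density.

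\subsection{Assumptions on the cycle weights}\label{sec:ass}

Put
\[
\lambda_m:=\frac{\theta_m}{m},\qquad g_\Theta(z):=\sum_{m\ge1}\lambda_mz^m,\qquad \Lambda(x):=\sum_{x<m\le2x}\lambda_m .
\]
We assume in the whole paper that the following two conditions hold for some constants $A\ge1$, $0\le\alpha<1$ and $\beta\ge0$.

\begin{itemize}
\item[(A1)] $\Lambda(x)\to\infty$, and for all large $x$ and all $y\ge x$,
\[
A^{-1}(y/x)^{-\alpha}\le\Lambda(y)/\Lambda(x)\le A(y/x)^\beta .
\]
\item[(A2)] For all large $x$ there is a probability measure $\nu_x$ on the integers in $(x,2x]$ with $\Lambda(x)\nu_x(m)\le A\lambda_m$, whose characteristic function satisfies
\[
|\widehat\nu_x(t)|\le\max\Big\{\frac{A}{x|t|},\,\eta_x\Big\}\qquad(0<|t|\le\pi).
\]
Here $0\le\eta_x\le\frac12$, and $\eta_x^{\Lambda(x)}=O(x^{-K})$ for every $K$.
\end{itemize}
For explicit evaluations we sometimes also use the following condition.
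\begin{itemize}
\item[(R)] There are $\gamma\ge0$ and a positive function $L$ such that, for all $0<u<v<\infty$,
\[
\sum_{ux<m\le vx}\lambda_m\sim L(x)\int_u^vy^{\gamma-1}dy\qquad(x\to\infty).
\]
\end{itemize}

\begin{lemma}\label{lem:examples}
Conditions \textup{(A1)} and \textup{(A2)}, as well as $\lambda_m=o(\Lambda(m))$, hold in both of the following cases.
\begin{itemize}
\item[(a)] $\theta_m\asymp L(m)$ for large $m$, where $L$ is regularly varying of index $\gamma\ge0$ and $L(x)\to\infty$. If $\theta_m\sim L(m)$, then \textup{(R)} holds as well.
\item[(b)] The assumptions of \cite[Section~3.1]{RZ} hold. That is, $g_\Theta$ is holomorphic in $|z|<1$ and continuous on $\{|z|\le1,\ z\ne1\}$, and
\[
g_\Theta(e^{-w})=P(-\log w)+O(w)\qquad(w\to0,\ \operatorname{Re}w\ge0)
\]
for a polynomial $P(r)$ with leading term $r^{k+1}/(k+1)$, $k\ge1$. In this case \textup{(R)} holds with $\gamma=0$ and $L(x)=\log^kx$.
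\end{itemize}
\end{lemma}

\begin{proof}
(a) We use two standard facts \cite[Theorems~1.5.2 and~1.5.6]{BGT}. First, $L(ux)/L(x)\to u^\gamma$ locally uniformly in $u>0$. This gives $\Lambda\asymp L$, the bound on $\lambda_m$ and the statement on (R). Second, $\frac12(y/x)^{\gamma-1/2}\le L(y)/L(x)\le2(y/x)^{\gamma+1/2}$ for large $x\le y$. This gives (A1). In (A2) we take $\nu_x$ uniform and $\eta_x=0$, and sum a geometric series.

(b) Write $P\big(\log\frac1{1-z}\big)=\sum_m\lambda_m^0z^m$. For $j\in\N$, the coefficient of $z^m$ in $\log^j\frac1{1-z}$ is asymptotic to $j\log^{j-1}(m)/m$, see \cite[Section~VI.2]{FS}. Thus $\lambda^0_m\sim\log^k(m)/m$. Since $-\log(1-e^{-w})=-\log w+O(w)$, the function $D(z):=g_\Theta(z)-P\big(\log\frac1{1-z}\big)$ is bounded in the unit disc.

Let $\chi$ be smooth with compact support in $(0,\infty)$, and write $\chi(u)=\int_\R\check\chi(v)e^{iuv}dv$ with $\check\chi$ integrable. For $0<q<1$,
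\[
\sum_m\chi(m/x)(\lambda_m-\lambda_m^0)q^me^{imt}=\int_\R\check\chi(v)D\big(qe^{i(t+v/x)}\big)\,dv=O(1).
\]
Letting $q\to1$ we obtain, uniformly in $t$,
\begin{equation}\label{eq:smooth}
\sum_m\chi(m/x)\lambda_me^{imt}=\log^k(x)\Big(\sum_m\frac{\chi(m/x)}{m}e^{imt}+o(1)\Big).
\end{equation}
For $t=0$ the bracket tends to $\int\chi(u)\,du/u$. As $\lambda_m\ge0$, we may approximate the indicator function of an interval from above and below, and (R) follows. It implies $\Lambda(x)\sim\log(2)\log^kx$, hence (A1). Applied to short intervals, it also gives $\lambda_m=o(\Lambda(m))$.

Now fix a non-zero $\chi$ supported in $(1,2)$ with $0\le\chi\le1$, and let $\nu_x(m)$ be proportional to $\chi(m/x)\lambda_m$. Then $\Lambda(x)\nu_x(m)\ll\lambda_m$. The sequence $\chi(m/x)/m$ has total variation $O(1/x)$, so summation by parts in \eqref{eq:smooth} gives $|\widehat\nu_x(t)|\le O(1/(x|t|))+o(1)$. We can thus take $\eta_x\to0$. Since $\Lambda(x)\gg\log x$, this proves (A2).
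\end{proof}

\begin{lemma}\label{lem:sums}
For fixed $j\in\N$ we have, as $x\to\infty$,
\begin{equation}\label{eq:order}
\sum_{m\le x}m^j\lambda_m\asymp\sum_{m\ge1}m^j\lambda_me^{-m/x}\asymp x^j\Lambda(x),
\end{equation}
and
\begin{equation}\label{eq:tails}
\lim_{\epsilon\to0}\limsup_{x\to\infty}\frac1{x^j\Lambda(x)}\sum_{m\notin(\epsilon x,x/\epsilon]}m^j\lambda_me^{-m/x}=0 .
\end{equation}
If \textup{(R)} holds, then for fixed $0\le u<v\le\infty$,
\begin{equation}\label{eq:R}
\sum_{m\le x}m^j\lambda_m\sim\frac{x^jL(x)}{j+\gamma},\qquad
\sum_{ux<m\le vx}m^j\lambda_me^{-m/x}\sim x^jL(x)\int_u^vy^{j+\gamma-1}e^{-y}dy .
\end{equation}
The last formula also holds for $j=0$ if $u>0$.
\end{lemma}

\begin{proof}
Consider the contribution of $(2^ix,2^{i+1}x]$ to the second sum in \eqref{eq:order}, divided by $x^j\Lambda(x)$. By (A1) it is $O(2^{i(j-\alpha)})$ for $i<0$ and $O(2^{i(j+\beta)}e^{-2^i})$ for $i\ge0$, as long as $2^ix$ exceeds a fixed constant. The remaining small $m$ contribute $O(1)$ to the sum. Summation over $i$ gives \eqref{eq:tails} and the upper bounds in \eqref{eq:order}. The block $i=-1$ gives the lower bounds. Under (R), sums over $(ux,vx]$ with $0<u<v<\infty$ are evaluated by approximation with step functions. The block estimates then allow $u\to0$ and $v\to\infty$.
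\end{proof}

\subsection{Generating functions and the conditioning relation}\label{sec:gf}

Define $N=N(n)$ by the saddle point equation, and $\nb$ by
\[
\sum_{m\ge1}\theta_me^{-m/N}=n,\qquad \nb:=\frac nN .
\]
By Lemma~\ref{lem:sums}, $N$ is well defined, $N\to\infty$ and $\nb\asymp\Lambda(N)\to\infty$. Let $Z_1,Z_2,\dots$ be independent Poisson variables with
\[
\E Z_m=\lambda_me^{-m/N}.
\]
For $B\subset\N$ we write $C_B=(C_m)_{m\in B}$, and similarly $Y_B$ and $Z_B$. We set
\[
T_B:=\sum_{m\in B}mZ_m,\qquad X_B:=T_B-\E T_B,\qquad \kappa_j(B):=\sum_{m\in B}m^j\,\E Z_m .
\]
For $j\ge1$, $\kappa_j(B)$ is the $j$-th cumulant of $T_B$. We abbreviate $T:=T_\N$, $\kappa_j:=\kappa_j(\N)$ and
\[
\sigma_n:=\sqrt{\kappa_2},\qquad \rho_B:=\frac{\kappa_2(B)}{\kappa_2},\qquad\rho_b:=\rho_{[1,b]},\qquad s_b^2:=\Var S_b=\sum_{m\le b}m\theta_m .
\]
Then $\E T=n$ and $\kappa_j\asymp\nb N^j$ for $j\ge1$. For large $b$ we have $s_b^2\asymp b^2\Lambda(b)$, so $s_b/b\to\infty$. Together with (A1) this gives, for $b\ll N$ with $s_b>0$,
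\begin{equation}\label{eq:rho}
b^2\ll s_b^2\asymp\kappa_2([1,b]),\qquad \Big(\frac bN\Big)^{2+\beta}\ll\rho_b\asymp\frac{s_b^2}{nN}\ll\frac bN .
\end{equation}

For a sum $V=\sum c_m(Z_m-\E Z_m)$ with real coefficients we have
\begin{equation}\label{eq:clt}
\begin{split}
\E e^{iV}&=\exp\Big(-\tfrac12\Var V+O\Big(\sum|c_m|^3\,\E Z_m\Big)\Big),\\
\E V^4&=3(\Var V)^2+\sum c_m^4\,\E Z_m ,
\end{split}
\end{equation}
and likewise with $Y_m$ in place of $Z_m$. Suppose that $s_b>0$. It follows that $S_b/s_b$ has bounded fourth moment, so that $\E|S_b|\asymp s_b$ by H\"older's inequality. If $b\to\infty$, then $S_b/s_b$ converges in law to $G$, and $\E|S_b|\sim\sqrt{2/\pi}\,s_b$. For $b\ll N$ the corresponding statements hold for
\[
W:=X_{[1,b]}\big/\sqrt{\kappa_2([1,b])}.
\]

If $\sum ma_m=n$, then exactly $n!/\prod m^{a_m}a_m!$ permutations in $\Sn$ have the cycle counts $(a_m)$. This gives the classical conditioning relation (see \cite{SL,AT})
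\begin{equation}\label{eq:cond}
\mathcal L(C_\N)=\mathcal L(Z_\N\mid T=n),\qquad \Pb[T=n]=h_n\exp\big(-g_\Theta(e^{-1/N})-\nb\big).
\end{equation}
Hence the law of $C_B$ has, with respect to the law of $Z_B$, the density
\[
R_B:=\frac{p_B(T_B)}{\Pb[T=n]},\qquad\text{where }\ p_B(\ell):=\Pb[T_{B^c}=n-\ell].
\]

\subsection{Asymptotic theorems}\label{sec:local}

One cannot approximate $p_B$ uniformly by a normal density. For $\theta_m=\log m$ and $B=[1,N]$, say, $T_{B^c}$ vanishes with probability larger than $n^{-1/4}$, which is far more than $1/\sigma_n$. We therefore split $p_B$ into a smooth part and a remainder that is small on average.

\begin{theorem}\label{thm:local}
Fix $K>0$. Let $y=y(n)\asymp N$ and $0\le b=b(n)\le y$, and let $B=B(n)\subset\N$ be disjoint from $(b,4Ay]$. Put $\varsigma:=\sqrt{\kappa_2(B^c)}$ and $\zeta:=\kappa_3(B^c)/\varsigma^3$. Then $\varsigma\asymp\sigma_n$ and $\zeta\asymp\nb^{-1/2}$, and we can write
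\[
p_B(\ell)=f(\ell-\E T_B)+\Delta(\ell)\qquad(\ell\in\Z)
\]
with a smooth function $f:\R\to\R$ and with $\Delta\ge0$, such that
\begin{equation}\label{eq:f}
\varsigma^{r+1}f^{(r)}(\varsigma u)=\phi^{(r)}(u)+\frac\zeta6\phi^{(r+3)}(u)+O(1/\nb)
\end{equation}
uniformly in $u\in\R$ for $r=0,1,2,3$, and
\begin{equation}\label{eq:Delta}
\E\Delta(T_B)\ll\frac1{\sigma_n\nb}\Big(\frac{b+1}{N}\Big)^K .
\end{equation}
\end{theorem}

\begin{proof}
The set $B^c$ contains $(y,2y]$. Hence $\kappa_j(B^c)\asymp\nb N^j$ for $j\ge1$, which gives the orders of $\varsigma$ and $\zeta$.

\emph{Step 1: good blocks.} Choose a constant $c_0>0$ with $c_0\le A^{-1}e^{-4Ay/N}$ for all $n$. Then choose a constant $x_*$ such that (A2) and $c_0\Lambda(x)\ge8(K+5)$ hold for $x\ge x_*$. Put
\[
x_j:=2^{1-j}Ay,\qquad I_j:=(x_j,2x_j],\qquad\mu_j:=c_0\Lambda(x_j)\qquad(0\le j\le J),
\]
where $J$ is the last index with $x_J\ge x_*$. Note that $2^J\asymp N$ and $\mu_0\asymp\nb$.

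For $m\in I_j$ we have $\E Z_m\ge\mu_j\nu_{x_j}(m)$. We may therefore write $Z_m=Z_m'+Z_m''$, where all summands are independent Poisson variables and $\E Z'_m=\mu_j\nu_{x_j}(m)$. The variable $M_j:=\sum_{m\in I_j}Z_m'$ is Poisson with mean $\mu_j$. Call $j$ \emph{good} if $M_j\ge\mu_j/2$. By the Chernoff bound, this fails with probability at most $e^{-\mu_j/8}\le2^{-K-5}$. Let $\tau$ be the smallest good index, with $\tau=J+1$ if there is none. By independence,
\begin{equation}\label{eq:tau}
\Pb[\tau\ge j]\ll e^{-c\nb}\,2^{-(K+5)j}\qquad(1\le j\le J+1).
\end{equation}

Condition on $M_0,\dots,M_J$. Then $\sum_{m\in I_j}mZ_m'$ is a sum of $M_j$ independent variables with law $\nu_{x_j}$, and it is independent of all other summands of $T$. Put $\omega_j:=|\widehat\nu_{x_j}|^{\mu_j/4}\le1$. For $j\le J$ and every set $D\supset I_j$ we obtain
\begin{equation}\label{eq:char}
\big|\E\big[e^{itT_D}\one_{\{\tau=j\}}\big]\big|\le\Pb[\tau=j]\,\omega_j(t)^2 .
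\end{equation}
Since $\mu_j/4\ge10$, condition (A2) gives $\omega_j(t)\le\min\{1,(A/(x_j|t|))^{10}\}+O(x_j^{-4})$. Hence
\begin{equation}\label{eq:omega}
\int_{-\pi}^\pi|t|^r\omega_j(t)\,dt\ll x_j^{-r-1}\ll(2^j/N)^{r+1}\qquad(0\le r\le3).
\end{equation}

\emph{Step 2: the decomposition.} Let $J'\le J$ be the last index with $x_{J'}\ge b$. Then $I_0,\dots,I_{J'}\subset B^c$ and $2^{-J'}\ll(b+1)/N$. Define
\[
\psi(t):=\E\big[e^{itX_{B^c}}\one_{\{\tau\le J'\}}\big],\qquad f(x):=\frac1{2\pi}\int_{-\pi}^\pi\psi(t)e^{itx}dt .
\]
The function $f$ is real and smooth. As $\E T_B+\E T_{B^c}=n$, Fourier inversion gives $f(\ell-\E T_B)=\Pb[T_{B^c}=n-\ell,\ \tau\le J']$. Therefore
\[
\Delta(\ell)=\Pb[T_{B^c}=n-\ell,\ \tau>J']\ge0 .
\]
The pair $(T_{B^c},\one_{\{\tau>J'\}})$ is independent of $T_B$, so $\E\Delta(T_B)=\Pb[T=n,\ \tau>J']$. We have
\[
\Pb[T=n,\ \tau=j]\ll\Pb[\tau=j]\,2^j/N .
\]
For $j\le J$ this follows from \eqref{eq:char}, \eqref{eq:omega} and Fourier inversion. For $j=J+1$ it holds because $2^J\asymp N$. Summing over $j>J'$ and using \eqref{eq:tau}, we get $\E\Delta(T_B)\ll e^{-c\nb}2^{-KJ'}/N$. This implies \eqref{eq:Delta}, since $\sigma_n\asymp N\sqrt{\nb}$.

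\emph{Step 3: large frequencies.} For $1/y\le|t|\le\pi$ we have $|\widehat\nu_{x_0}(t)|\le\frac12$, and thus $\omega_0(t)^2\le e^{-c\nb}\omega_0(t)$. We use this for $j=0$ and \eqref{eq:tau} for $j\ge1$. Then \eqref{eq:char} and \eqref{eq:omega} give, for $0\le r\le3$,
\[
\int_{1/y\le|t|\le\pi}|t|^r|\psi(t)|\,dt\ll e^{-c\nb}\sum_{j\ge0}2^{-5j}(2^j/N)^{r+1}\ll e^{-c\nb}N^{-r-1}.
\]

\emph{Step 4: small frequencies.} Let $\psi_0(t):=\E e^{itX_{B^c}}$. By \eqref{eq:tau}, $\psi=\psi_0+O(e^{-c\nb})$. Together with Step~3 this yields
\begin{equation}\label{eq:major}
\varsigma^{r+1}f^{(r)}(\varsigma u)=\frac1{2\pi}\int_{|v|\le\varsigma/y}(iv)^r\psi_0(v/\varsigma)e^{iuv}dv+O(\nb^2e^{-c\nb}).
\end{equation}
We have $\log\psi_0(t)=\sum_{m\in B^c}(e^{imt}-1-imt)\,\E Z_m$, and so
\[
\log\psi_0(v/\varsigma)=-\frac{v^2}2+\frac\zeta6(iv)^3+O(v^4/\nb).
\]
For $m\in(y,2y]$ and $|t|\le1/y$ we have $1-\cos(mt)\ge(mt)^2/3$. Hence $|\psi_0(v/\varsigma)|\le e^{-cv^2}$ on the range of integration. The inequality $|e^z-e^{z'}|\le|z-z'|\max\{|e^z|,|e^{z'}|\}$ now shows that on this range
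\[
\psi_0(v/\varsigma)=e^{-v^2/2}\Big(1+\frac\zeta6(iv)^3\Big)+O\Big(\frac{v^4+v^6}{\nb}e^{-cv^2}\Big).
\]
We insert this into \eqref{eq:major}. Since $\varsigma/y\asymp\sqrt{\nb}$, extending the integral of the main term to $\R$ costs $O(e^{-c\nb})$. This proves \eqref{eq:f}.
\end{proof}

\begin{corollary}\label{cor:hn}
We have $\Pb[T=n]=(1+O(1/\nb))/(\sqrt{2\pi}\,\sigma_n)$, and thus
\[
h_n=\frac{\exp\big(g_\Theta(e^{-1/N})+\nb\big)}{\sqrt{2\pi}\,\sigma_n}\big(1+O(1/\nb)\big).
\]
In particular, $\Pb_\Theta$ is well defined for large $n$.
\end{corollary}

\begin{proof}
Take $B=\emptyset$, $b=0$ and $y=N$, and use $\phi'''(0)=0$ and \eqref{eq:cond}.
\end{proof}

\begin{corollary}\label{cor:density}
\textup{(a)} If $B$ is as in Theorem~\ref{thm:local}, then
\[
\E\left|R_B-\frac1{\sqrt{1-\rho_B}}\exp\Big(-\frac{X_B^2}{2(1-\rho_B)\sigma_n^2}\Big)\right|\longrightarrow0 .
\]
\textup{(b)} Let $B=[1,b]$ with $b=o(N)$ and $s_b>0$. Then
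\begin{equation}\label{eq:second}
\E\Big|R_B-1-aW+\frac{\rho_b}2(W^2-1)\Big|=o(\rho_b),
\end{equation}
where $a=a(n)$ satisfies
\[
a\sim\frac{\kappa_3\sqrt{\kappa_2(B)}}{2\kappa_2^2}\asymp\frac{s_b}n,\qquad a^2\asymp\frac{\rho_b}{\nb}.
\]
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq:f} with $r=0$, \eqref{eq:Delta} and Corollary~\ref{cor:hn}, because $\varsigma^2=(1-\rho_B)\sigma_n^2$.

For (b), apply Theorem~\ref{thm:local} with $y=N$ and $K=2+\beta$, and put $F:=f/\Pb[T=n]$. By \eqref{eq:tails}, $\kappa_j(B^c)\sim\kappa_j$ for $j=2,3$. Since $\phi'(0)=0$, $\phi''(0)=-\phi(0)$ and $\phi^{(4)}(0)=3\phi(0)$, formula \eqref{eq:f} gives
\[
F'(0)\sim\frac{\kappa_3}{2\kappa_2^2}\asymp\frac1n,\qquad F''(0)\sim-\frac1{\kappa_2},\qquad\sup|F'''|\ll\sigma_n^{-3}.
\]
By Taylor's formula, $R_B=F(0)+F'(0)X_B+\frac12F''(0)X_B^2+\mathcal E$, where
\[
\E|\mathcal E|\ll\rho_b^{3/2}\,\E|W|^3+\frac1{\nb}\Big(\frac bN\Big)^{2+\beta}=o(\rho_b)
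\]
by \eqref{eq:Delta} and \eqref{eq:rho}. We subtract expectations and use $\E R_B=1$. This gives \eqref{eq:second} with $a=F'(0)\sqrt{\kappa_2(B)}$.
\end{proof}

\section{Total variation distance}\label{sec:dtv}

We begin with the distance $d_b(n)$ from \eqref{eq:db}. Recall that (A1) and (A2) are in force.

\begin{theorem}\label{thm:main}
As $n\to\infty$, we have uniformly in $1\le b\le n$
\begin{equation}\label{eq:main}
d_b(n)=(1+o(1))\,\erf\Big(\frac{\sqrt\pi\;\E|S_b|}{4N}\Big).
\end{equation}
In particular, $d_b(n)\to0$ if and only if $s_b=o(N)$, and in this case $d_b(n)=(1+o(1))\,\E|S_b|/(2N)$. Further, $d_b(n)\to1$ if and only if $s_b/N\to\infty$.
\end{theorem}

The proof is given in Section~\ref{sec:proofmain}. We first evaluate \eqref{eq:main} for logarithmic weights.

\begin{corollary}\label{cor:log}
Suppose that $\theta_m\sim\log^km$ for a real $k>0$, or that $\Theta$ is as in Lemma~\ref{lem:examples}\textup{(b)}. Then
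\[
d_b(n)\to0\quad\text{if and only if}\quad b=o\big(n/\log^{3k/2}n\big),
\]
and in this range $d_b(n)=(1+o(1))\frac{\log^kn}{2n}\,\E|S_b|$. If $b\log^{3k/2}(n)/n\to x\in[0,\infty]$, then $d_b(n)\to\erf(x/4)$.
\end{corollary}

\begin{proof}
By \eqref{eq:R}, $n\sim N\log^kN$, so $N\sim n/\log^kn$. Also $s_b^2\sim\frac12b^2\log^kb$ as $b\to\infty$. Thus for $b\to\infty$ the argument of $\erf$ in \eqref{eq:main} is asymptotic to $b\log^{k/2}(b)\log^k(n)/(4n)$. For $b\sim xn/\log^{3k/2}n$ with $0<x<\infty$, this tends to $x/4$. The remaining claims follow from Theorem~\ref{thm:main} and the monotonicity of $d_b(n)$ in $b$.
\end{proof}

\begin{remark}
For $b=\lfloor n/\log^{5k/4}n\rfloor$ we get $d_b(n)\to1$, although $b=o(n/\log^kn)$. This disproves the conjecture stated after \cite[Theorem~5.1]{RZ}. For $\theta_m\sim m^\gamma$ with $\gamma>0$, Theorem~\ref{thm:main} shows that $d_b(n)\to0$ if and only if $b=o\big(n^{2/((1+\gamma)(2+\gamma))}\big)$. This is consistent with \cite{SZ}, where the Poisson variables are tilted.
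\end{remark}

We turn to the tilted variables and write
\[
\widetilde d_B(n):=\dtv(C_B,Z_B),\qquad\widetilde d_b(n):=\widetilde d_{[1,b]}(n).
\]
For $0\le\rho\le1$ let
\[
\Psi(\rho):=\dtv\big(\mathcal N(0,1-\rho),\mathcal N(0,1)\big).
\]
For $0<\rho<1$ the two densities cross at $\pm u_\rho$, where $u_\rho^2=\frac{1-\rho}\rho\log\frac1{1-\rho}$. Hence
\begin{equation}\label{eq:Psi}
\Psi(\rho)=\Pb\big[\sqrt{1-\rho}\,|G|\le u_\rho\big]-\Pb\big[|G|\le u_\rho\big].
\end{equation}
So $\Psi$ is continuous on $[0,1]$ and positive on $(0,1]$, with $\Psi(1)=1$. As $\rho\to0$ we have $\Psi(\rho)\sim\phi(1)\rho=\rho/\sqrt{2\pi e}$.

\begin{theorem}\label{thm:tilt}
\textup{(a)} Uniformly over all finite or infinite intervals $B\subset\N$,
\[
\widetilde d_B(n)=\Psi(\rho_B)+o(1).
\]
In particular, $\widetilde d_b(n)\to0$ if and only if $b=o(N)$.

\textup{(b)} If $b=o(N)$ and $s_b>0$, then with $X=X_{[1,b]}$,
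\[
\widetilde d_b(n)\sim\frac1{4\kappa_2}\,\E\Big|X^2-\E X^2-\frac{\kappa_3}{\kappa_2}X\Big|\asymp\frac{s_b}n+\frac{s_b^2}{nN}.
\]
\end{theorem}

It is natural to ask whether other independent variables do better. Let
\[
d_b^*(n):=\inf_{\sQ}\dtv\big(\mathcal L(C_1,\dots,C_b),\sQ\big),
\]
where $\sQ$ runs through all product probability measures on $\N_0^b$.

\begin{theorem}\label{thm:best}
Suppose in addition that $\lambda_m=o(\Lambda(m))$. For every sequence $b=b(n)\to\infty$,
\[
d_b^*(n)\sim\Psi(\rho_b).
\]
In particular, $d_b^*(n)\to0$ if and only if $b=o(N)$.
\end{theorem}

These two theorems are proved in Sections~\ref{sec:prooftilt} and~\ref{sec:proofbest}. For the weights of Corollary~\ref{cor:log} we can make them explicit with \eqref{eq:R}. Both $\widetilde d_b(n)$ and $d^*_b(n)$ tend to $0$ exactly when $b=o(n/\log^kn)$. If in addition $b\to\infty$, then
\[
d_b^*(n)\sim\frac{b^2\log^k(b)\log^k(n)}{2\sqrt{2\pi e}\;n^2}.
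\]
For $b\sim xn/\log^kn$, both distances tend to $\Psi\big(1-(1+x)e^{-x}\big)$.

\begin{remark}
Some assumptions like (A1) and (A2) are needed. First, let $\theta_1=1$, $\theta_m=\log m$ for even $m$, and $\theta_m=0$ otherwise. Then (A1) holds, but $C_1\equiv n\pmod 2$, so $d_1(n)\not\to0$. Second, the condition $\theta_m\to\infty$ alone is not enough. Take $\theta_m=\log m$, except that $\theta_M=e^{\sqrt M}$ for $M$ in a sufficiently sparse sequence. The $M$-cycles contribute $\lambda_M$ to $h_M$, and all other permutations contribute at most $\exp(\sum_{m<M}\lambda_m)=\exp(O(\log^2M))$. So for $n=M$ we have $C_2=0$ with probability tending to $1$, and $d_2(M)\not\to0$.
\end{remark}

In the proofs, $b=b(n)$ and $B=B(n)$ are arbitrary sequences, which yields the stated uniformity. It suffices to verify each claim along a further subsequence of any given subsequence. We may thus assume that the relevant parameters converge in $[0,\infty]$.

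\subsection{Proof of Theorem~\ref{thm:tilt}}\label{sec:prooftilt}

We have $\widetilde d_B(n)=\frac12\E|R_B-1|$.

(a) Assume that $\rho_B\to\rho$, and first that $\rho<1$. By \eqref{eq:tails} there is an $\epsilon>0$ such that $B$ does not contain $(\epsilon N,N/\epsilon]$ for large $n$. As $B$ is an interval, it lies in $(\epsilon N,\infty)$ or in $[1,N/\epsilon]$. Theorem~\ref{thm:local} applies with $b=0$, $y=\epsilon N/(4A)$ in the first case, and with $b=y=N/\epsilon$ in the second. Since $\kappa_3/\sigma_n^3\to0$, formula \eqref{eq:clt} shows that $X_B/\sigma_n$ converges in law to $\sqrt\rho\,G$. Corollary~\ref{cor:density}(a) now gives
\begin{equation}\label{eq:Frho}
\widetilde d_B(n)\to\tfrac12\E|F_\rho(G)-1|,\qquad F_\rho(u):=\frac1{\sqrt{1-\rho}}\exp\Big(-\frac{\rho u^2}{2(1-\rho)}\Big).
\end{equation}
The function $F_\rho$ is the density of $\mathcal N(0,1-\rho)$ with respect to $\mathcal N(0,1)$, so the limit is $\Psi(\rho)$.

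If $\rho=1$, let $B':=B\cap[1,N/\epsilon]$. This interval misses $(N/\epsilon,2N/\epsilon]$, so $\limsup\rho_{B'}<1$. By the first case, $\widetilde d_B(n)\ge\widetilde d_{B'}(n)=\Psi(\rho_{B'})+o(1)$. By \eqref{eq:tails}, $\liminf\rho_{B'}$ tends to $1$ as $\epsilon\to0$. Hence $\widetilde d_B(n)\to1$. The last claim in (a) follows from \eqref{eq:rho} and the monotonicity of $\rho_b$.

(b) By \eqref{eq:second},
\[
2\widetilde d_b(n)=\E\big|aW-\tfrac12\rho_b(W^2-1)\big|+o(\rho_b).
\]
We claim that the expectation has order $a+\rho_b$. The upper bound is clear. If $b$ is bounded, the lower bound holds because $\rho_b=o(a)$ and $\E|W|\gg1$. If $b\to\infty$, we may assume that $a/(a+\rho_b)\to u\in[0,1]$. The expectation divided by $a+\rho_b$ then tends to $\E|uG-\frac12(1-u)(G^2-1)|>0$, since $\E W^4$ is bounded. This proves the claim. Replacing $a$ by its asymptotic value changes the expectation by $o(a)$, and (b) follows. \qed

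\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

If $s_b=0$, both sides of \eqref{eq:main} vanish. So let $s_b>0$, put $V:=S_b/N$ and $v:=s_b/N$, and assume that $v\to v_0\in[0,\infty]$.

Suppose first that $v_0<\infty$. Then $b=o(N)$, since $s_b/b\to\infty$ as $b\to\infty$. Theorem~\ref{thm:tilt}(b) gives $\widetilde d_b(n)\ll(v+v^2)/\nb=o(v)$. The law of $Z_{[1,b]}$ has density $e^{-V}/\E e^{-V}$ with respect to the law of $Y_{[1,b]}$. By the triangle inequality,
\begin{equation}\label{eq:triangle}
d_b(n)=\frac12\,\E\Big|\frac{e^{-V}}{\E e^{-V}}-1\Big|+o(v).
\end{equation}
For $u\ge0$ we have
\begin{equation}\label{eq:laplace}
0\le\log\E e^{-uV}=\sum_{m\le b}\lambda_m\Big(e^{-um/N}-1+\frac{um}N\Big)\le\frac{u^2v^2}2 .
\end{equation}

Let $v_0=0$. The variable $e^{-V}-1+V$ is non-negative and has mean $\E e^{-V}-1=O(v^2)$. So \eqref{eq:triangle} becomes $d_b(n)=\frac12\E|V|+o(v)$. This is \eqref{eq:main}, because $\E|V|\asymp v$ and $\erf(x)\sim2x/\sqrt\pi$ as $x\to0$.

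Let $0<v_0<\infty$. Then $b\to\infty$, and $V$ converges in law to $v_0G$. By \eqref{eq:laplace}, $e^{-V}$ is bounded in $L^2$. Thus
\[
d_b(n)\to\tfrac12\E\big|e^{-v_0G-v_0^2/2}-1\big|=\dtv\big(\mathcal N(-v_0,1),\mathcal N(0,1)\big)=\erf\Big(\frac{v_0}{2\sqrt2}\Big).
\]
This is again \eqref{eq:main}, because $\E|V|\to\sqrt{2/\pi}\,v_0$.

Finally let $v_0=\infty$. The error function in \eqref{eq:main} then tends to $1$. Fix $M>0$ and let $b'\le b$ be the smallest integer with $s_{b'}\ge MN$. By \eqref{eq:order} and (A1), $s_{b'}\ll s_{b'-1}<MN$, so the previous case applies to $b'$. As $d_b(n)\ge d_{b'}(n)$, we get $\liminf d_b(n)\ge\erf(M/(2\sqrt2))$. Letting $M\to\infty$ completes the proof of \eqref{eq:main}. The other claims follow from $\E|S_b|\asymp s_b$. \qed

\subsection{Proof of Theorem~\ref{thm:best}}\label{sec:proofbest}

Let $B=[1,b]$, $\rho=\rho_b$ and $R=R_B$. Denote by $\mu$ and $\sP$ the laws of $C_B$ and $Z_B$. We regard $R$ and $W$ as functions on $\N_0^b$, and $\E$ refers to $\sP$. It suffices to consider product measures $\sQ$ that are absolutely continuous with respect to $\sP$. Indeed, setting the coordinates with $\theta_m=0$ equal to zero preserves the product form and does not increase the distance to $\mu$.

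For $b\ll N$ we use the following grouping. From $\lambda_m=o(\Lambda(m))$ and (A1) we get $\max_{m\le b}m^2\lambda_m=o(s_b^2)$. For a fixed integer $r\ge16$ we can therefore split $B$ into intervals $B_1,\dots,B_r$ with $\kappa_2(B_i)/\kappa_2(B)\to1/r$. Put $W_i:=X_{B_i}/\sqrt{\kappa_2(B)}$, so that $W=\sum W_i$. By \eqref{eq:clt}, under $\sP$ the $W_i$ converge in law to independent $\mathcal N(0,1/r)$ variables, and $r^2\,\E W_i^4\to3$. Let $\sP_i$ and $\sQ_i$ be the marginals on the coordinates in $B_i$, and put $\delta_i:=\dtv(\sP_i,\sQ_i)$. We let $n\to\infty$ first and $r\to\infty$ afterwards. Implied constants do not depend on $r$, but the $o(\cdot)$ terms may.

In both main cases we use that a product measure close to $\sP$ is much closer to it on most groups. A general inequality of this kind is due to Kontorovich \cite{Ko}; we derive the two versions that we need directly.

\medskip
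\emph{Case 1: $b=o(N)$.} We have to show that $d^*_b(n)\sim\phi(1)\rho$.

For the upper bound, let $\sQ$ have the density $e^{aW}/\E e^{aW}$. This is a product of Poisson laws. The coefficient of each $Z_m$ in $aW$ is $O(b/n)$, so $\log\E e^{aW}=O(a^2)$. As in Section~\ref{sec:proofmain}, the density therefore equals $1+aW$ up to an error $O(a^2)=o(\rho)$ in $L^1$. By \eqref{eq:second},
\[
\dtv(\mu,\sQ)=\frac\rho4\,\E|W^2-1|+o(\rho)\sim\frac\rho4\,\E|G^2-1|=\phi(1)\rho .
\]

For the lower bound, let $\sQ=\sQ(n)$ be any product measure with $\dtv(\mu,\sQ)\le\rho$. Write $d\sQ_i/d\sP_i=1+q_i$. Then $\E|q_i|=2\delta_i\le2\dtv(\sP,\sQ)\ll a+\rho$. The $q_i$ are independent and $(a+\rho)^2=o(\rho)$. Hence $d\sQ/d\sP=\prod(1+q_i)$ equals $1+\sum q_i$ up to $o(\rho)$ in $L^1$. Put $U_i:=(q_i-aW_i)/\rho$. By \eqref{eq:second},
\begin{equation}\label{eq:linear}
\E\Big|\frac1\rho\Big(R-\frac{d\sQ}{d\sP}\Big)-\frac{1-W^2}2+\sum_{i=1}^rU_i\Big|\to0 .
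\end{equation}
In particular, $\E|\sum U_i|\le3+o(1)$. The $U_i$ are independent and centred, so the Marcinkiewicz--Zygmund inequality gives $\E(\sum U_i^2)^{1/2}\ll\E|\sum U_i|$ with an absolute constant. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:MZ}
\sum_{i=1}^r\E|U_i|\ll\sqrt r .
\end{equation}

Let $\pi_0:=\Pb[|G|\le1]$, and consider the test function
\[
H:=\big(\one_{\{|W|\le1\}}-\pi_0\big)\prod_{i=1}^r\one_{\{|W_i|\le r^{-1/3}\}} .
\]
It takes its values in an interval of length $1$. So \eqref{eq:linear} gives
\begin{equation}\label{eq:test}
\frac{\dtv(\mu,\sQ)}\rho\ge\frac12\,\E\big[H(1-W^2)\big]-\sum_{i=1}^r\E[HU_i]-o(1).
\end{equation}
The probability that $|W_i|>r^{-1/3}$ for some $i$ is at most $\epsilon_r+o(1)$, where $\epsilon_r:=2r\exp(-r^{1/3}/2)$. The first term on the right of \eqref{eq:test} thus tends to
\[
\tfrac12\E\big[(\one_{\{|G|\le1\}}-\pi_0)(1-G^2)\big]+O(\sqrt{\epsilon_r})=\phi(1)+O(\sqrt{\epsilon_r}).
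\]
For the second term, write $\E[H\mid Z_{B_i}]=H_i(W_i)$, where $H_i$ vanishes outside $[-r^{-1/3},r^{-1/3}]$. The distribution function of $W-W_i$ converges uniformly to that of $\sqrt{1-1/r}\,G$. Therefore
\[
\limsup_{n\to\infty}\,\sup|H_i|\le\sup_{|u|\le r^{-1/3}}\Big|\Pb\big[|u+\sqrt{1-1/r}\,G|\le1\big]-\pi_0\Big|+\epsilon_r\ll r^{-2/3},
\]
because this probability is an even function of $u$ with bounded second derivative, and equals $\pi_0+O(1/r)$ at $u=0$. By \eqref{eq:MZ}, the sum in \eqref{eq:test} is $O(r^{-1/6})$ for large $n$. Letting $r\to\infty$ gives $\liminf\dtv(\mu,\sQ)/\rho\ge\phi(1)$.

\medskip
\emph{Case 2: $b\asymp N$.} We may assume that $\rho\to\rho_0\in(0,1)$. By Theorem~\ref{thm:tilt}, $d_b^*(n)\le\widetilde d_b(n)\to\Psi(\rho_0)$. Let $\sQ$ be a product measure with $\dtv(\mu,\sQ)\le\widetilde d_b(n)$. Corollary~\ref{cor:density}(a) gives $\E|R-F_{\rho_0}(W)|\to0$, with $F_{\rho_0}$ as in \eqref{eq:Frho}. So under $\mu$ the law of $W$ tends to $\mathcal N(0,1-\rho_0)$. In view of \eqref{eq:Psi}, it remains to prove that
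\begin{equation}\label{eq:anti}
\limsup_{n\to\infty}\sQ\big[|W|\le u_{\rho_0}\big]\le\Pb\big[|G|\le u_{\rho_0}\big].
\end{equation}

For every probability density $q$ we have $(\E\sqrt q)^2\le\E\min\{1,q\}\cdot\E\max\{1,q\}$. Thus $\E\sqrt{d\sQ_i/d\sP_i}\le(1-\delta_i^2)^{1/2}$. Since $F_{\rho_0}\le(1-\rho_0)^{-1/2}$, we get
\[
1-\dtv(\mu,\sQ)=\E\min\Big\{R,\frac{d\sQ}{d\sP}\Big\}\le\frac{\E\sqrt{d\sQ/d\sP}}{\sqrt{1-\rho_0}}+o(1)\le\frac{\exp(-\frac12\sum\delta_i^2)}{\sqrt{1-\rho_0}}+o(1).
\]
The left side is bounded away from $0$. Hence $\sum\delta_i^2\ll1$, and all but $O(r^{1/2})$ indices satisfy $\delta_i\le r^{-1/4}$.

For each of these indices write $\sQ_i=(1-\delta_i)\sP_i'+\delta_i\sQ_i'$, where $\sP_i':=\min\{\sP_i,\sQ_i\}/(1-\delta_i)$ and $\sQ'_i$ is a probability measure. Then $\sP_i'\le2\sP_i$ and $\dtv(\sP'_i,\sP_i)\le\delta_i$. So $\sqrt r\,W_i$ has bounded fourth moment under $\sP_i'$. By the Cauchy--Schwarz inequality, its first two moments under $\sP_i'$ and $\sP_i$ differ by $O(\sqrt{\delta_i})$. Its variance under $\sP_i'$ is thus $1+O(r^{-1/8})$ for large $n$.

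We sample from $\sQ$ by first choosing, independently for each of these indices, one of the two components of $\sQ_i$. Let $I$ be the set of indices for which $\sP_i'$ is chosen. The mean of $r-|I|$ is $O(r^{3/4})$, so $|I|\ge r-r^{7/8}$ with probability $1-O(r^{-1/8})$. Condition on such a set $I$ and on all $W_i$ with $i\notin I$. By the Berry--Esseen theorem, the distribution function of $W$ is then within $O(r^{-1/2})$ of a normal one with variance $1+O(r^{-1/8})$. Among intervals of a given length, a normal law gives most mass to the one centred at its mean. Hence, for large $n$,
\[
\sQ\big[|W|\le u_{\rho_0}\big]\le\Pb\big[|G|\le u_{\rho_0}\big]+O(r^{-1/8}).
\]
Letting $r\to\infty$ proves \eqref{eq:anti}.

\medskip
\emph{Case 3: $b/N\to\infty$.} Here $\Psi(\rho_b)\to1$. Marginals of product measures are product measures, so $d_b^*(n)$ is non-decreasing in $b$. For fixed $M$ and $b'=\lfloor MN\rfloor$, Case~2 gives $d^*_b(n)\ge\Psi(\rho_{b'})-o(1)$. Letting $M\to\infty$ and using \eqref{eq:tails}, we get $d_b^*(n)\to1$. \qed

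\section{Limit shape and longest cycle}\label{sec:shape}

The upper boundary of the Young diagram of $\sigma$ is described by $w_n(x):=\sum_{m>x}C_m$. Assume (R), and put
\[
\widetilde w_n(x):=\frac{w_n(xN)-\kappa_0((xN,\infty))}{\sqrt{L(N)}},\qquad\Gamma(s,x):=\int_x^\infty u^{s-1}e^{-u}du .
\]
Limit shapes and their fluctuations were studied by Cipriani and Zeindler \cite{CZ} for polynomial weights, and in \cite[Section~4]{RZ} for logarithmic weights with $k\ge3$. The next theorem covers all $k>0$.

\begin{theorem}\label{thm:shape}
Suppose that \textup{(R)} holds, and let $\delta>0$. Then, in probability,
\[
\sup_{x\ge\delta}\Big|\frac{w_n(xN)}{L(N)}-\Gamma(\gamma,x)\Big|\to0 .
\]
Moreover, $\widetilde w_n$ converges weakly in the Skorokhod space $D[\delta,\infty)$ to a continuous centred Gaussian process with covariance
\[
\Gamma(\gamma,\max\{x,x'\})-\frac{\Gamma(1+\gamma,x)\,\Gamma(1+\gamma,x')}{\Gamma(2+\gamma)} .
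\]
\end{theorem}

\begin{remark}
For logarithmic weights the limiting variance is $\Gamma(0,x)-e^{-2x}$. In the arXiv version of \cite[Theorem~4.1]{RZ} the term $e^{-2x}$ has the opposite sign. The proof below shows that the conditioning lowers the variance.
\end{remark}

\begin{proof}
Let $B=(\delta N,\infty)$, and define $\xi_n$ like $\widetilde w_n$ with $Z_m$ in place of $C_m$. By \eqref{eq:R} and monotonicity, $\kappa_0((xN,\infty))/L(N)\to\Gamma(\gamma,x)$ uniformly in $x\ge\delta$. The process $\xi_n$ is a rescaled, deterministically time-changed, centred Poisson process. By the invariance principle for the Poisson process, it converges weakly to $\xi(x)=\mathcal B(\Gamma(\gamma,x))$, where $\mathcal B$ is a Brownian motion.

By \eqref{eq:clt} and \eqref{eq:R}, the finite-dimensional distributions of the tight pair $(\xi_n,X_B/\sigma_n)$ are asymptotically normal. So this pair converges weakly to a centred jointly Gaussian pair $(\xi,\mathcal X)$, where
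\[
\Var\mathcal X=\rho:=\frac{\Gamma(2+\gamma,\delta)}{\Gamma(2+\gamma)}\in(0,1),\qquad
\Cov(\xi(x),\mathcal X)=q(x):=\frac{\Gamma(1+\gamma,x)}{\sqrt{\Gamma(2+\gamma)}} .
\]
We apply Corollary~\ref{cor:density}(a) with $b=0$ and $y=\delta N/(4A)$. For every bounded continuous functional $\Phi$ it gives
\[
\E_\Theta\Phi(\widetilde w_n)=\E[\Phi(\xi_n)R_B]\to\E\Big[\Phi(\xi)\,\frac{e^{-\mathcal X^2/(2(1-\rho))}}{\sqrt{1-\rho}}\Big].
\]
Write $\xi=q\mathcal X/\rho+\xi^\perp$, with $\xi^\perp$ independent of $\mathcal X$. The weight on the right keeps this independence and the law of $\xi^\perp$, and it changes the law of $\mathcal X$ to $\mathcal N(0,\rho-\rho^2)$. The process $\xi$ therefore stays centred Gaussian, and its covariance decreases by $q(x)q(x')$. This proves the second claim.

In particular, $w_n(xN)/L(N)\to\Gamma(\gamma,x)$ in probability for each $x\ge\delta$. The convergence is uniform, because $w_n$ is monotone and non-negative, and the limit is continuous and vanishes at infinity.
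\end{proof}

For polynomial weights, the longest cycles were studied by Zeindler \cite{Ze}. The logarithmic case follows directly from Theorem~\ref{thm:tilt}.

\begin{corollary}
Let $\theta_m\sim\log^km$ with $k>0$, and let $\ell_{\max}$ be the length of the longest cycle. For $x\in\R$,
\[
\Pb_\Theta\Big[\frac{\ell_{\max}}N\le k\log\log n-\log(k\log\log n)+x\Big]\to\exp(-e^{-x}).
\]
\end{corollary}

\begin{proof}
Let $u:=k\log\log n-\log(k\log\log n)+x$ and $B=(uN,\infty)$. Then $\rho_B\to0$ by \eqref{eq:tails}. By Theorem~\ref{thm:tilt}(a), the probability equals $\exp(-\kappa_0(B))+o(1)$. Finally, comparison with an integral gives $\kappa_0(B)\sim\log^k(n)\,e^{-u}/u\to e^{-x}$.
\end{proof}

\end{document}
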